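\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,times}
\usepackage[small,compact]{titlesec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\finclaim}{\hfill $\bullet$\par\medskip}
\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\title{{\bf The Price of Asynchronous Meeting in Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mobile agents placed at different nodes of an unknown anonymous network of size $n$ must get together. In synchronous rounds, the optimal cost for two agents with short labels is $n^4$ up to a logarithmic factor, the same as for exploring the network. When an adversary controls the speeds of the agents, the optimal cost was only known to lie between $\Omega(n^4)$ and a polynomial of very large degree. Is asynchronous meeting really more expensive?

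We prove that it is: every deterministic asynchronous rendezvous algorithm has cost at least $n^{6-o(1)}$. This holds for agents that know $n$, whether they have distinct labels or are anonymous and start from a gatherable configuration. We also give an algorithm of cost $\tO(N^8)$ for agents with short labels that know an upper bound $N$ on the size. If $N=O(n)$, and both the diameter and the number of nodes with the same view are $n^{o(1)}$, then its cost is $n^{6+o(1)}$. Our lower bound is proved on such networks, so for them the exponent $6$ is exact. Finally, every configuration of anonymous agents that is gatherable in synchronous rounds can be gathered asynchronously, with detection and at polynomial cost, by one universal algorithm that is given $N$.

\vspace{2ex}
\noindent {\bf Keywords:} rendezvous, gathering, asynchronous mobile agent, deterministic algorithm, lower bound.
\end{abstract}

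\section{Introduction}

\head{The background.}
Bringing dispersed mobile agents to one place is called {\em gathering}, or {\em rendezvous} when there are two of them. Dieudonn\'e and Pelc \cite{DP} determined which configurations of identical agents can be gathered in an anonymous network, and showed how to gather them all in polynomial time. Their agents move in synchronous rounds and make essential use of this: they wait for prescribed periods and compare the times of past events.

Without synchrony even two agents with distinct labels have trouble meeting. The first solutions for arbitrary networks had at least exponential cost \cite{DGKKPV,CLP}, and polynomial cost was achieved by Dieudonn\'e, Pelc and Villain \cite{DPV}. The optimal cost was left open (cf.\ the survey \cite{Pe}). In the synchronous case it has recently been found, up to a logarithmic factor, by Pattanayak \cite{Pa}.

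\head{The model and the problem.}
The network is a simple connected undirected graph, whose number $n$ of nodes is its {\em size}. Nodes have no names and cannot be marked by agents. The edges at a node of degree $d$ carry port numbers $0,\dots,d-1$. An agent sees the degree of its current node and the port by which it arrived. Agents start at distinct nodes, called their {\em homes}, and run the same deterministic algorithm, with no limit on memory or local computation. {\em Labeled} agents receive distinct integers from a known range $\{1,\dots,L\}$, each agent knowing only its own. {\em Anonymous} agents are identical.

We use the asynchronous model of \cite{DGKKPV,CLP,DPV}. An agent chooses its {\em route} edge by edge, and an adversary decides how fast it advances. Edges are unit segments. At time $t$ the agent is at distance $a(t)$ along its route, where $a$ is a continuous piecewise linear function chosen by the adversary. We have $a(0)=0$, the function never drops below an integer that it has reached, and every chosen edge is eventually completed. Agents {\em meet} when they are at the same point, possibly inside an edge. They can then exchange all their information and tell whether they travel in the same direction. An agent at a node may stop until its next meeting. The {\em cost} is the number of edge traversals made until the task is accomplished, in the worst case. We study the following problem.
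\begin{quote}
How many edge traversals are needed to meet asynchronously, and is this more than in synchronous rounds?
\end{quote}

\head{Our results.}
Our main result is that asynchronous rendezvous costs at least $n^{6-o(1)}$ (Theorem~\ref{lower}). The best previous lower bound was $\Omega(n^4)$, inherited from the synchronous model \cite{Pa}. Synchronous agents with short labels can meet in $O(n^4\log n)$ rounds \cite{Pa}. Hence asynchrony costs a factor of at least $n^{2-o(1)}$, and asynchronous rendezvous is polynomially harder than exploration. The bound needs only $O(\log n)$ possible labels. It also holds for two anonymous agents with different views.

Next we give an algorithm for agents that know an upper bound $N$ on the size (Theorem~\ref{upper}). For labels of length $\ell$ its cost is $\tO(\ell N^8)$ in every graph. The cost is smaller if the graph has small diameter and little symmetry, and for such graphs it matches the lower bound up to a factor $n^{o(1)}$ (Corollary~\ref{tight}). For the class of all graphs we do not determine the exponent: it lies between $6$ and $8$.

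Finally we return to teams of anonymous agents. Given $N$, all configurations that are gatherable in the sense of \cite{DP} can be gathered asynchronously with detection, and a leader can be elected, at polynomial cost (Theorem~\ref{gather}).

\head{Related work.}
Synchronous rendezvous of labeled agents was studied in \cite{DFKP,TZ,Pa}, and that of two anonymous agents in \cite{CKP}. For asynchronous anonymous agents, Guilbault and Pelc \cite{GP} characterized the feasibility of rendezvous, and Dereniowski and Pelc \cite{DeP} that of leader election. These two papers do not give polynomial cost. Their conditions also admit some configurations in which all agents have the same view; we do not treat those. The algorithm of \cite{DPV}, unlike ours, needs no bound on the size or on the labels.

Borodin, Ruzzo and Tompa \cite{BRT} hid an edge from a given walk by solving linear equations that define a double cover. The lower bound of \cite{Pa} applies this method to rendezvous, and it is also the last step of our proof. The preceding steps solve a scheduling problem akin to the clairvoyant demon problem \cite{CTW,BSS}, with the difference that our walks are designed to collide rather than drawn at random. We borrow phases and stack distances from the analysis of paging \cite{MGST,ST}.

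Our algorithm takes from \cite{DPV} the idea that one agent can force the other to progress, and the contest between repeating a walk from one node and executing it from all nodes. It also uses the counting argument of \cite{AKLLR}, Metropolis walks \cite{NOSY,Ko}, and selectors \cite{DGV}. Products of subsets of generators were used to escape from subgroups in \cite{BCFLS,CDL}.

\section{Preliminaries}

Logarithms are binary, $\ell=\lceil\log L\rceil$, and $\tO$ hides factors polylogarithmic in $N$ and $\ell$. The reverse of a walk $W$ is denoted by $W^{-1}$.

A {\em marked graph} is a graph with a distinguished set of nodes. The {\em record} of a walk lists the degrees and marks of its nodes and both port numbers of each of its edges. A walk is determined by its record together with either its first or its last node. Two nodes, possibly of different graphs, have the same {\em marked view} if the same records can be realized from both. With no marks this is the {\em view} of \cite{YK}. With all homes marked it is the {\em enhanced view} of \cite{DP}. The view and the enhanced view of an agent are those of its home. By \cite{DP}, anonymous agents can be gathered in synchronous rounds, for all wake-up times, if and only if the following holds.
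\begin{itemize}
\item[{\bf G:}] The views of the agents are not all equal, and their enhanced views are pairwise different.
\end{itemize}

Nodes of a graph with equal views form a {\em class}. All classes have the same size $\sigma$ \cite{YK}, called the {\em symmetricity}, and we write $q=n/\sigma$ for their number. The {\em quotient graph} $Q$ has the classes as nodes. It has one {\em arc} for each class and each port at its nodes; the arc indicates the class reached and the port of entry. The view of any node determines $Q$.

Views can be identified at polynomial cost \cite{CKP}. We need the following more precise bound.

\begin{lemma}\label{read}
There is a deterministic procedure $READ(N)$ that makes at most $E=O(N^4\log^2N)$ edge traversals and has the following property. Executed from two nodes of marked graphs of size at most $N$, it produces equal records if and only if these nodes have equal marked views.
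\end{lemma}

\begin{proof}
Fix marked graphs $G,G'$ of size at most $N$ and consider their disjoint union. The {\em weight} of an edge is the sum of the degrees of its ends, and the weight of a record is the sum of the weights of its edges. Degrees along a shortest path sum to at most $3N$. Hence any two nodes of the same graph are joined by a walk of weight at most $6N$.

Order records by weight, breaking ties lexicographically. If $u\in G$ and $u'\in G'$ have different marked views, their {\em separator} is the first record realizable from exactly one of them. There are fewer than $2N$ distinct separators, because each of them refines the partition of nodes induced by the earlier records. Every proper prefix of a separator can be followed from both nodes. By minimality, it leads to a pair whose separator has the weight of the remaining suffix.

\head{Claim 1.} Every separator has weight $O(N\log N)$.

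We adapt an argument of Hendrickx \cite{He}. Let $W$ be the weight of the separator of $u,u'$. Write $x\equiv_j y$ if the same records of weight at most $j$ are realizable from $x$ and $y$, and let $m(j)$ be the least size of a class of $\equiv_j$. Along the separator, the remaining weight decreases in steps of at most $2N$. Hence $\equiv_{j+2N}$ is strictly finer than $\equiv_j$ whenever $0\le j<W$.

Following the record of a walk of weight at most $6N$ from $x$ to $y$ maps the $\equiv_{j+6N}$-class of $x$ injectively into the $\equiv_j$-class of $y$. Suppose that $j+12N<W$. Since $u\equiv_{j+12N}u'$, every class of $\equiv_{j+6N}$ contains nodes of both graphs. It therefore injects into every class of $\equiv_j$, and has size at most $m(j)$. One such class splits under $\equiv_{j+8N}$, so $m(j+12N)\le m(j)/2$. As $m(0)\le 2N$, the claim follows. \finclaim

A {\em step} is specified by two independent uniform residues $x,y$ modulo $(4N)!$. An agent at a node of degree $d$ takes port $x\bmod d$ and reaches a node of some degree $d'$. It stays there if $y\bmod 2(d+d')<d$, and otherwise it returns. Thus it moves across a given incident edge of weight $\omega$ with probability $1/(2\omega)$.

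Execute the same random steps in $G$ and $G'$. Call a {\em state} a pair $(u,u')$ with equal degrees and marks but different marked views. Until the records differ, the pair of positions is a Markov chain on states; we kill it when they differ. Its substochastic matrix $P$ is symmetric and diagonally dominant, hence positive semidefinite. Regard killing as an edge to an extra state, at which all functions vanish. Then $\langle g,(I-P)g\rangle$ is the sum, over the edges of the chain, of the transition probability times the squared difference of $g$.

Let $W^*$ be the bound of Claim 1. The separator of a state $s$ gives a simple path from $s$ to the extra state, along which the inverse probabilities sum to at most $2W^*$. Any state $s'$ lies on at most $2N$ of these paths. Indeed, given the separator of $s$, the position of $s'$ on the path is determined by the weight of its own separator, and $s$ is recovered by backtracking. Apply the Cauchy--Schwarz inequality to each path and sum over $s$. This gives
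\[ \|g\|^2\le 4NW^*\,\langle g,(I-P)g\rangle . \]
There are at most $N^2$ states, so the chain survives $j$ steps with probability at most $Ne^{-j/(4NW^*)}$.

There are $2^{O(N^2\log N)}$ choices of $G,G',u,u'$. Hence some sequence of $O(N^4\log^2N)$ steps separates all pairs with different marked views. The procedure finds the first such sequence by exhaustive search and executes it. Equal marked views clearly give equal records.
\end{proof}

After $READ(N)$, an agent can search for a marked graph and a node in it that produce the same record. In this way it learns its marked view, and in particular $Q$. Ordering marked views by their records gives an order on which all agents agree.

\section{The lower bound}

\begin{theorem}\label{lower}
For every sufficiently large $N$, every deterministic asynchronous rendezvous algorithm has cost at least $N^6/2^{O(\sqrt{\log N})}$ in some graph of size between $N/2$ and $N$. This holds
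\begin{itemize}
\item for labeled agents, whenever $L\ge5\log N$, and
\item for two anonymous agents whose configuration satisfies condition {\bf G},
\end{itemize}
even if the agents know the size and the quotient graph. The diameter and the symmetricity of the graph are at most $2^{7\sqrt{\log N}}$.
\end{theorem}

Let $B$ be a graph with a fixed spanning tree and $M$ edges outside this tree, and let $V=\F^M$. Put $\chi(e)=0$ for tree edges, and assign the $M$ unit vectors $\chi(e)$ to the other edges. For a walk $W$, let $\chi(W)$ be the sum of $\chi(e)$ over its edge traversals. A surjective linear map $\Theta:V\to\F^{r+1}$ defines a {\em cover} $B^\Theta$. Its nodes are the pairs $(v,x)$, where $v$ is a node of $B$ and $x\in\F^{r+1}$ is the {\em sheet}. Each edge $e=uv$ of $B$ gives edges joining $(u,x)$ to $(v,x+\Theta\chi(e))$, with the port numbers of $e$.

The cover is simple. It is connected, since each sheet contains a copy of the tree and $\Theta$ is surjective. A lone agent sees the same things in $B^\Theta$ as in $B$. Until a meeting, its route is therefore the lift of a walk in $B$ that does not depend on $\Theta$.

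\begin{lemma}\label{avoid}
Let $M$ be sufficiently large, let $s$ be an integer with $\sqrt{2\log M}\le s\le2\sqrt{\log M}$, and let $r=3s+3$. Consider any $L_0=\lceil2\log M\rceil+3$ walks in $B$, each of length at most $T=M^3/2^{5s}$. There is a surjective linear map $\Theta:V\to\F^{r+1}$ such that two agents can complete lifts of two of these walks in $B^\Theta$ without meeting.
\end{lemma}

\head{Idea of the proof.}
The adversary keeps one agent inside a rarely used edge while the other one moves. Such edges are traversed about $T/M$ times. One linear equation on $\Theta$ prevents one encounter, and about $M$ equations are available. This alone handles $T$ up to about $M^2$.

To gain another factor $M$, we cut the walks into phases, each offering many places to hide. In a random cover, one of these places is almost surely free, unless the current phases of the two agents have a cycle vector in common. Vectors that occur in many phases are put in the kernel of $\Theta$. The remaining ones are seldom used by both agents at once, because the adversary chooses their relative speed at random. Equations are spent only on the few phases where this fails.

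\medskip
\begin{proof}
Put $t=2^s$ and $h=\lfloor M/8\rfloor$. Note that $t=M^{o(1)}$ and that $t$ grows faster than every power of $\log M$. We will construct $\Theta=(\varphi,\psi)$, where $\varphi:V\to\F^r$ and $\psi:V\to\F$. The first agent will start in sheet $(0,0)$ and the second in sheet $(0,1)$.

If two of the walks use fewer than $h$ distinct edges each, take a surjective $\Theta$ that vanishes on the vectors of these edges. The agents then remain in different sheets. So, after discarding at most one walk, we may assume that each walk uses at least $h$ distinct edges.

Call the first $h$ distinct edges of a walk its {\em early} edges, and the first $h$ distinct edges of its reverse its {\em late} edges. For each walk choose one early and one late edge, each traversed at most $L_0T/h$ times by all the walks together. Call the chosen edges {\em rare}. A {\em stop} is a traversal of any rare edge by any of the walks. The total number $P$ of stops satisfies
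\[ P\le 2L_0^2T/h=O(M^2\log^2M/t^5),\qquad\mbox{and in particular } P\le M^2 . \]
A walk uses only its early edges before its first stop, and only its late edges after its last stop.

Let $K$ be a subspace of $V$ containing $\chi(e)$ for all rare edges $e$. The {\em value} of a stop is $\chi(W)+K\in V/K$, where $W$ is the part of the walk preceding it. For a stop $i$, read the earlier stops of the same walk backwards, ending just before a stop with the same value as $i$, or when no stops are left. Keep the first $6t$ distinct values read, or all of them if there are fewer. Add the value of $i$ to each of them, and call the resulting set of nonzero vectors $R_i$. Put $\theta=M/t^{7/2}$.

\head{Claim 1.} We can choose $K$ of dimension $o(M)$ so that every vector of $V/K$ belongs to fewer than $\theta$ of the sets $R_i$.

Start with the span of the vectors of rare edges. Enlarging $K$ merges values and can only shorten the backward readings, so no $|R_i|$ increases. Suppose that a vector $v$ belongs to at least $\theta$ sets, and add a representative of it to $K$. If $v\in R_i$, one of the values kept for $i$ becomes equal to the value of $i$. The reading now ends before this value, so $|R_i|$ decreases. Initially $\sum_i|R_i|\le6tP$. Hence the process ends after at most $6tP/\theta=O(M\log^2M/\sqrt t)=o(M)$ additions. \finclaim

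Fix this $K$. Cut the sequence of stops of each walk greedily into {\em phases}, each being a longest block of consecutive stops with at most $t$ distinct values. Every phase except the last has exactly $t$ values. The {\em window} starting at a phase consists of this phase and the next five, as far as they exist. A {\em difference} of a phase or window is a sum of two distinct values occurring in it.

Suppose that $x\ne y$ occur in a window, and that the first occurrence $i$ of $y$ in it is later than that of $x$. The window has at most $6t$ values, so $x+y\in R_i$. Each stop lies in at most six windows. By Claim 1, every vector is thus a difference of at most $6\theta$ windows. Say that a phase {\em clashes} with a window if they have a common difference. Then
\begin{equation}\label{clash}
\mbox{every phase clashes with at most $6t^2\theta$ windows.}
\end{equation}

Each walk has between $1$ and $M^2$ phases. By the choice of $L_0$, two walks have numbers of phases $a$ and $b$ with $\lfloor\log a\rfloor=\lfloor\log b\rfloor$. These will be the walks of the first and the second agent. Assume for now that $a,b\ge2$.

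Choose $y$ uniformly in $[b/4,3b/4]$. Let $g:[0,a]\to[0,b]$ be linear on both halves of its domain, with $g(0)=0$, $g(a/2)=y$ and $g(a)=b$. Its slopes lie strictly between $1/4$ and $3$. Assign the interval $[g(i-1),g(i)]$ to phase $i$ of the first walk, and $[j-1,j]$ to phase $j$ of the second. The interval of any phase intersects those of at most six phases of the other walk. The window starting at the earliest of them contains them all; call it the {\em opposite window} of the phase.

\head{Claim 2.} For some $y$, only $O(t^2\theta\log M)$ phases clash with their opposite windows, and none of $g(1),\dots,g(a-1)$ is an integer.

For $0<u<a$, the variable $g(u)$ is uniform on an interval of length at least $\min(u,a-u)/2$. For $0<u<b$, the variable $g^{-1}(u)$ equals $ua/(2y)$ if $u\le y$, and $a-(b-u)a/(2(b-y))$ otherwise. It is decreasing in $y$, and differentiation shows that its density is at most $8/\min(u,b-u)$. So consider a phase preceded by $u\ge1$ phases, in a walk with $c$ phases. Any given window is opposite to it with probability at most $8/\min(u,c-u)$. Summing over phases and using (\ref{clash}), the expected number of clashes is $O(t^2\theta\log M)$. The last condition of the claim holds with probability $1$. \finclaim

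Fix this $y$. Given a linear map $\varphi:V/K\to\F^r$, call a stop {\em safe} if the image of its value differs from the images of all values in the window opposite to its phase.

\head{Claim 3.} For some surjective $\varphi$, only $O(t^2\theta\log M)$ phases have no safe stop.

Choose $\varphi$ uniformly among linear maps. Consider a phase with $t$ values that does not clash with its opposite window. The sums $x+x'$, for $x$ a value of the phase and $x'$ a value of the window, are pairwise distinct, and there are at most $6t^2$ of them. If no stop of the phase is safe, then $\varphi$ vanishes on at least $t=2^s$ of these sums, hence on $s$ linearly independent ones. This has probability at most
\[ (6t^2)^s\,2^{-rs}\le2^{-s^2}\le M^{-2}. \]
There are at most $M^2$ phases. So with probability at least $2/3$ this happens for at most two of them. Also, $\varphi$ is surjective with probability $1-o(1)$. The claim now follows from Claim 2. \finclaim

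Call a phase {\em special} if it is the first or the last of its walk, or has no safe stop. In each phase choose one stop, its {\em shelter}. In first phases take the first stop, in last phases the last stop, in other special phases any stop, and in the remaining phases a safe stop. Impose the following homogeneous equations on a linear form $\psi$ on $V/K$:
\begin{itemize}
\item[(i)] $\psi(\chi(e))=0$ for all early and late edges $e$ of the two walks;
\item[(ii)] $\psi(x)=\psi(x')$ whenever $x$ is the value of the shelter of a special phase and $x'$ is a value in its opposite window.
\end{itemize}
There are at most $4h\le M/2$ equations of the first kind. The number of equations of the second kind is $O(t^3\theta\log M)=O(M\log M/\sqrt t)=o(M)$. The solution space has dimension at least $M/2-o(M)>r$. Choose a solution $\psi$ outside the span of the coordinates of $\varphi$. Then $\Theta=(\varphi,\psi)$, regarded as a map on $V$, is surjective.

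Every lift of a rare edge has both ends in one sheet. At a stop of value $x$, the first agent is in sheet $(\varphi(x),\psi(x))$, whereas the second is in sheet $(\varphi(x),1+\psi(x))$. Consequently, every shelter lies in a different sheet from all stops of its opposite window. For special phases this follows from (ii), and for the others from safety.

We now describe the moves. First both agents advance to the midpoints of the edges of their first stops. By (i), the last coordinates of their sheets remain $0$ and $1$, so they do not meet. Next, process the numbers $g(1),\dots,g(a-1)$ and $1,\dots,b-1$ in increasing order. At $g(i)$ the first agent moves from the midpoint of its $i$-th shelter to the midpoint of the next one, while the second agent rests. At $j$ the second agent moves likewise from its $j$-th shelter, while the first rests. The resting agent is inside a lift of a rare edge, so the moving agent could reach it only at a stop. All stops of the move belong to the window opposite to the phase of the resting agent. Hence there is no meeting.

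Both agents are now at their last stops, and by (ii) their sheets differ in the last coordinate. By (i), this stays so while they complete their walks.

It remains to consider $a=b=1$. Take any surjective $\varphi$, and replace (ii) by the at most $2t$ equations saying that $\psi$ vanishes on all values of both walks. Then no stop of one agent shares a sheet with a stop of the other. Move the agents from their first to their last stops one after the other. The rest of the argument is unchanged.
\end{proof}

\noindent{\bf Proof of Theorem \ref{lower}.}
Let $s=\lceil2\sqrt{\log N}\rceil$ and $q=\lfloor N/2^{3s+4}\rfloor$. Let $B$ be a clique on $q-1$ nodes with one pendant node attached, and with any port numbers. Then $M=\binom{q-2}{2}$. For large $N$, Lemma~\ref{avoid} applies, with $L_0\le5\log N$ and $T=N^6/2^{O(\sqrt{\log N})}$.

All nodes of $B$ have different views, since the record of a walk to the unique leaf determines its first node. So every cover $B^\Theta$ has quotient graph $B$, symmetricity $2^{3s+4}$, and size $q2^{3s+4}\in[N/2,N]$. Taking a star as the spanning tree shows that its diameter is at most $3\cdot2^{3s+4}$.

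Give the algorithm this size and quotient graph. For labeled agents, take its routes in $B$ from a fixed node, for the labels $1,\dots,L_0$. For anonymous agents, take its routes from $L_0$ different nodes. Any two of these nodes have different views, so condition {\bf G} will hold. Cut each route after $\lfloor T\rfloor$ edges and apply Lemma~\ref{avoid}. In the resulting execution, either some agent makes $\lfloor T\rfloor$ traversals before any meeting, or both stop forever without meeting. \qed

\section{The upper bound}

In this section the agents know an upper bound $N$ on the size. Let $\Phi$ be the class with the smallest view, let $\delta-1$ be the largest distance from $\Phi$ in $Q$, and let $k=\lfloor N/q\rfloor$. Thus $\sigma\le k$, $\delta\le q$, and $k^2\delta\le N^2$.

\begin{theorem}\label{upper}
Two labeled asynchronous agents that know $N$ can meet at cost $\tO(\ell k^2\delta N^6)$. In particular, the cost is $\tO(\ell N^8)$ in every graph.
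\end{theorem}

Theorems \ref{lower} and \ref{upper} together give the following.

\begin{corollary}\label{tight}
Let $5\log N\le L\le N^{O(1)}$. In the class of graphs of size between $N/2$ and $N$, with diameter and symmetricity at most $2^{7\sqrt{\log N}}$, the optimal cost of asynchronous rendezvous is $N^{6\pm o(1)}$.
\end{corollary}

\head{Idea of the algorithm.}
Both agents learn $Q$ and derive from it a common walk $X$. An agent alternates between {\em guards}, in which it goes back and forth along $X$, and {\em scans}, in which it tries to execute $X$ from all nodes of $\Phi$. To avoid a meeting, the adversary must pair the guards of one agent with those of the other. The numbers of scans between guards spell the label, which makes such a pairing impossible.

Two things keep the cost low. First, $X$ is built from a short dictionary of walks, so one agent drives the other through a whole word at a time rather than a single edge. Second, scans are allowed to fail, provided that few of them fail in any one graph.

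\medskip
For a piece $U$ of a route, let $I(U)$ be the closed time interval from when the agent first reaches the beginning of $U$ until it first reaches its end. An agent that stops forever is regarded as executing a final piece of length $0$, whose interval is unbounded. A piece $U$ of one route {\em pushes} a piece $U'$ of another if $I(U)\subseteq I(U')$ implies that the agents meet during $I(U)$.

\begin{lemma}\label{push}
(a) If $U$ contains a walk $W$ of the graph, and $U'$ is $W$ or $(WW^{-1})^j$, then $U$ pushes $U'$.\\
(b) If $U$ contains non-overlapping pieces $U_1,\dots,U_j$ in this order, and each $U_i$ pushes $U'_i$, then $U$ pushes the concatenation $U'_1\cdots U'_j$.
\end{lemma}

\begin{proof}
In (a), both positions are continuous functions with values in $[0,|W|]$ while the first agent traverses $W$. One of them goes from $0$ to $|W|$, so they coincide at some time. In (b), suppose that the intervals are nested and there is no meeting. By induction, $U_i$ starts no earlier than $U'_i$, and hence ends strictly later. For $i=j$ this is a contradiction.
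\end{proof}

A {\em loop} is a closed walk from $\Phi$ in $Q$. It can be executed from every node of $\Phi$, and it induces a permutation of $\Phi$. For each class $c$, fix a shortest path $\tau_c$ from $\Phi$ to $c$ in $Q$. For an arc $e$ from $c$ to $c'$, let $g_e=\tau_c\,e\,\tau_{c'}^{-1}$. This loop has length less than $2\delta$. Every loop induces the same permutation as the product of the $g_e$ along its arcs. Since the graph is connected, the $g_e$ generate a transitive group on $\Phi$.

Let $D$ be the number of arcs of $Q$. Let $e_1,\dots,e_\mu$ be a largest family of arcs with a common origin and a common destination. The graph is simple, so $g_{e_1},\dots,g_{e_\mu}$ take any node of $\Phi$ to $\mu$ different nodes. Hence
\begin{equation}\label{mu}
\mu\le\sigma\le k\qquad\mbox{and}\qquad D\le\mu q^2 .
\end{equation}

\begin{lemma}\label{hops}
From $Q$ and $N$ one can compute a set of loops, called {\em hops}, a probability distribution on it, and an integer $H=\Theta(k^2\log^2N/\mu)$, with the following properties. The set contains all $g_e$, is closed under reversal, and has total length $\tO(\delta D)$. In every graph of size at most $N$ with quotient $Q$, for $H$ independent random hops executed from any node of $\Phi$:
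\begin{itemize}
\item with probability at least $1/2$, every node of $\Phi$ is the starting node of one of them;
\item each node of $\Phi$ is the final node with probability at least $1/(2k)$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $j=0,\dots,\lceil\log D\rceil$ draw $C2^j\lceil\log N\rceil$ sets of arcs, where $C$ is a large constant, putting each arc in each set independently with probability $2^{-j-1}$. Let $F$ be a set of arcs with $2^{j-1}<|F|\le2^j$. A set of level $j$ contains exactly one arc of $F$ with probability at least $1/8$. There are at most $(D+1)^{2^j}$ such $F$. By the Chernoff and Markov inequalities, we can fix the sets so that their total size is $O(D\log^2N)$ and, for every $j$ and every such $F$, at least $1/16$ of the sets of level $j$ contain exactly one arc of $F$. The {\em product} of a set is the concatenation of its loops $g_e$ in a fixed order.

The hops are the empty loop, the $g_e$, these products, and their reverses. A random hop is drawn as follows. With probability $1/2$ it is empty. With probability $1/4$ it is the product of a uniform set from a uniform level. With probability $1/4$ it is a uniform one of $g_{e_1},\dots,g_{e_\mu}$. It is then reversed with probability $1/2$. The resulting transition matrix $P$ on $\Phi$ is symmetric and positive semidefinite. Regard its entries as conductances.

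Let $S$ be a nonempty proper subset of $\Phi$. By transitivity, the set $F$ of arcs $e$ such that $g_e$ does not preserve $S$ is nonempty. A product with exactly one factor from $F$ does not preserve $S$, so it takes some node out of $S$. Hence every cut has conductance at least $\eta=\Omega(1/\log N)$. Moreover, because of the loops $g_{e_i}$, every node has conductance at least $1/16$ to the complement of any set of at most $\mu/2$ nodes.

Send a unit current between two nodes and sort $\Phi$ by decreasing potential, with the source first and the sink last. Every cut between a prefix and a suffix carries total current $1$, all in the same direction. So consecutive potentials differ by at most $1/\eta$. Consider a group of at most $\mu/2$ consecutive nodes. The edges leaving it carry total current at most $2$. Therefore each potential in the group is within $32$ of the largest or of the smallest one, and these two differ by at most $64+1/\eta$. The list splits into $O(\sigma/\mu)$ such groups or single nodes. Thus all effective resistances are at most some $R=O(\sigma\log N/\mu)$.

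The commute time between two nodes equals their effective resistance times $\sum_{x,y}P(x,y)=\sigma$ \cite{CRRST}. So all hitting times are at most $\sigma R$, and the first property follows from Markov's inequality and a union bound. If a function $g$ on $\Phi$ has sum zero, then $\|g\|^2\le\sigma\max_{x,y}(g(x)-g(y))^2\le\sigma R\,\langle g,(I-P)g\rangle$. So the spectral gap is at least $1/(\sigma R)$, which gives the second property.
\end{proof}

Let $Z_0$ be the concatenation of $\alpha\alpha^{-1}$ over all hops $\alpha$, and let $Z=Z_0Z_0^{-1}$. The walk $Z$ returns to its starting node and is its own reverse. A {\em unit} is a hop or a copy of $Z$. A {\em block} is a walk $Z\alpha_1Z\alpha_2\cdots Z\alpha_H$, where the $\alpha_i$ are hops. An execution of a block is {\em full} if it executes $Z$ from every node of $\Phi$. It then executes every hop from every node of $\Phi$, and through the $g_e$ it traverses every edge in both directions. By Lemma~\ref{push}(a),
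\begin{equation}\label{full}
\mbox{a full block pushes any unit, any single edge, and any stay at a node.}
\end{equation}

Put $f=4kD\lceil\log N\rceil$, $p=2\ell+3$ and $J=(4f+1)(p+1)$. Let $w$ be the least positive integer such that $wf\ge H$ and $2J(3w+2)ke^{-w/(2k)}\le1/2$. Then $w=\tO(k)$. Put $\rho=3w+2$. The walk $X$ will be a concatenation of $8f$ blocks. A {\em scan} is a walk
\[ \beta_1\,(XX^{-1})\,\beta_1^{-1}\ \cdots\ \beta_w\,(XX^{-1})\,\beta_w^{-1}, \]
where each $\beta_i$ consists of $H$ hops. Its $3w$ displayed factors are its {\em parts}. A scan is {\em complete} from $x\in\Phi$ if every node of $\Phi$ is reached from $x$ by some $\beta_i$.

\begin{lemma}\label{exist}
From $Q$, $N$ and $L$ one can compute $X$ and a list of $2J\rho$ scans such that the following holds in every graph of size at most $N$ with quotient $Q$, from every node of $\Phi$. At least $f$ blocks of $X$ are full, and fewer than $f$ scans of the list are incomplete.
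\end{lemma}

\begin{proof}
Such a graph is specified by $\sigma\le k$ and one bijection between classes for each arc. So there are at most $k^{kD+2}<2^f$ choices of the graph and the node. Fix one, and draw all hops independently. Each block is full with probability at least $1/2$, conditionally on the preceding ones. By Hoeffding's inequality, fewer than $f$ are full with probability at most $e^{-9f/4}<2^{-f}$. Scans are incomplete independently, each with probability at most $\varepsilon=ke^{-w/(2k)}$. So $f$ of them are incomplete with probability at most $(2J\rho\varepsilon)^f\le2^{-f}$. Apply a union bound to $X$ and, separately, to the walks $\beta_i$. Suitable choices can then be found by exhaustive search.
\end{proof}

A {\em guard} is a walk $(XX^{-1})^j$ with $j\ge68wH$. If the label of an agent, decreased by $1$, has bits $b_1,\dots,b_\ell$, its {\em code} is the infinite repetition of the word $110\,b_10\,b_20\cdots b_\ell0$ of length $p$. The factor $11$ occurs exactly once per period. Hence any $p$ consecutive bits of the code determine the label.

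A {\em tour} with parameter $\Lambda$ is the closed walk
\[ \Gamma_0\,U_1\,\Gamma_1\,U_2\cdots U_{2J}\,\Gamma_{2J}, \]
executed from a node of $\Phi$. Each $\Gamma_i$ is a guard with exponent $68wH$, except that the exponent of the middle guard $\Gamma_J$ is larger by $\lceil(\Lambda+1)/f\rceil$. The {\em run} $U_i$ consists of one scan if the $i$-th bit of the code is $0$, and of $\rho$ scans if it is $1$. Scans are taken in order from the list, so none is used twice in a tour.

\head{Algorithm Asynchronous-Rendezvous} with parameters $N$ and $L$

\smallskip
Execute $READ(N)$, compute $Q$, and go to a node of $\Phi$ along a shortest path of $Q$. Execute a tour with parameter $\Lambda=E+N$, and stop.

\medskip
We prove correctness in a form that also serves the next section. An {\em interlude} is any walk of at most $\Lambda$ edges, possibly empty and possibly with waiting. A route is {\em regular} if it begins with an interlude and alternates interludes and tours.

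\begin{lemma}\label{tour}
Suppose that two agents have different labels and regular routes with the same parameter $\Lambda$. Then they meet during every tour executed by either of them.
\end{lemma}

\begin{proof}
A scan consists of $w(2H+32fH)\le34wfH$ units, and each copy of $X$ contains $f$ full blocks. So (\ref{full}) and Lemma~\ref{push} give the following facts.
\begin{itemize}
\item[(A)] A guard pushes any scan and any two consecutive scans. The middle guard pushes any interlude, including a final stay.
\item[(B)] A complete scan pushes any guard and any part of any scan.
\end{itemize}
For (B), note that a complete scan executes $X$ from every node of $\Phi$ and contains $wf\ge H$ full blocks.

Suppose that the agents do not meet during some tour. Among the tours of both agents whose intervals lie within its interval, choose one with a minimal interval. Call the agent executing it $A$, and the other one $A'$. By minimality, this interval is covered by one interlude of $A'$ and the tours adjacent to that interlude. By (A), the interlude either starts after the middle guard of $A$ starts, or ends before this guard ends. Hence $A'$ is inside a single tour throughout the half of the tour of $A$ before the middle guard, or throughout the half after it.

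This half contains $4f+1$ disjoint {\em sections}, each formed by $p+1$ consecutive guards and the $p$ runs between them. The two tours have fewer than $2f$ incomplete scans in total. The interval of a scan intersects at most two sections, since by (A) it cannot contain that of a guard. Fix a section whose interval intersects no incomplete scan. All scans considered below intersect this section, so they are complete. We identify pieces with their time intervals.

By (B), no guard contains such a scan of the other agent. Also, no guard within the section lies inside a run of the other agent. Indeed, by (A) it would not fit inside one scan or two consecutive scans, so it would contain a scan. It follows that each guard $\Gamma_i$ of the section intersects exactly one guard of $A'$.

Let consecutive guards $\Gamma_i$ and $\Gamma_{i+1}$ of the section intersect the guards $\Gamma'_j$ and $\Gamma'_{j'}$ of $A'$. If $j'=j$, then $\Gamma'_j$ contains the run $U_{i+1}$. If $j'\ge j+2$, then $\Gamma'_{j+1}$ lies inside this run. Both are impossible, so $j'=j+1$.

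Thus $U_{i+1}$ lies inside $\Gamma'_jU'_{j+1}\Gamma'_{j+1}$. Suppose that $U_{i+1}$ has $\rho$ scans and $U'_{j+1}$ has one. The latter walk then consists of two guards and $3w$ parts, that is, of $\rho$ pieces. By (B) and Lemma~\ref{push}(b), the run $U_{i+1}$ pushes it, which is a contradiction. The case with the roles exchanged is symmetric. So the $p$ runs of the section encode the same bits as $p$ consecutive runs of $A'$. This is impossible, as the labels differ.
\end{proof}

\noindent{\bf Proof of Theorem \ref{upper}.}
The agents meet by Lemma~\ref{tour}. We have $|Z|=\tO(\delta D)$ and $|X|=O(fH|Z|)$. A scan has length $O(w|X|)$. Since $J=O(\ell f)$, $w=\tO(k)$ and $H=\Omega(k)$, a tour has length
\[ O\big(Jw(w+H)|X|+\Lambda H|Z|\big)=\tO\big(\ell\,(fH)^2\,k|Z|+\Lambda H|Z|\big). \]
By (\ref{mu}) and $kq\le N$, we have $fH=\tO(kN^2)$, $k|Z|=\tO(\delta N^2)$ and $H|Z|=\tO(\delta N^2)$. So the length of a tour is
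\begin{equation}\label{length}
\tO(\ell k^2\delta N^6+\Lambda\delta N^2).
\end{equation}
It remains to note that $\Lambda=\tO(N^4)$, by Lemma~\ref{read}. \qed

\section{Consequences for anonymous gathering and leader election}

In {\em gathering with detection}, all agents must stop at one node and know that the whole team is there. By Theorem~\ref{lower}, doing this asynchronously for all configurations satisfying condition {\bf G} costs at least $N^{6-o(1)}$. We now show that polynomial cost is enough.

\begin{theorem}\label{gather}
There is a deterministic algorithm that, given $N$, gathers with detection every configuration of anonymous asynchronous agents satisfying condition {\bf G}, and elects a leader. In a team of unknown size $\kappa$, each agent makes $\tO(\kappa(k^2+\delta)\delta N^6)$ edge traversals, which is at most $\tO(\kappa N^8)$.
\end{theorem}

\head{Idea of the algorithm.}
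Views serve as labels and divide the agents into two colors. Agents of one color stay at home while the others read their positions, and then the roles are exchanged. Tours take the place of a clock: a tour before a reading checks that everybody has arrived, and a tour after it checks that nobody has left.

\medskip
When two agents meet, they obtain a walk between their homes. So an agent that knows a marked view of its own home can compute that of the other home. In particular, an agent that knows $Q$ and its own class learns the view of every agent it meets.

\head{Algorithm Asynchronous-Gathering} with parameter $N$

\head{Setup.} Execute $READ(N)$ without marks and return home. Take as label the rank of your view among the classes of $Q$, with $L=N$. Go along a shortest path of $Q$ to a node of $\Phi$, called your {\em base}, and make a tour. You are {\em red} if you met no agent with a smaller view in this tour, and {\em blue} otherwise.

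\head{Surveys.} Execute the following first for $c$ equal to blue and then for $c$ equal to red. Agents of color $c$ are {\em posts} and the others are {\em surveyors}. An agent is {\em informed}, for this survey, once it has accepted a description of its view with the homes of color $c$ marked. Any agent that meets an informed agent becomes informed, but it first completes the walk or tour in progress.

A post goes home, is {\em parked} there until it is informed, and returns to its base. A surveyor repeats the following while it is uninformed.
\begin{enumerate}
\item Make a tour. If you are now informed, leave the loop.
\item If in this tour you met a post that was not parked, go to the home of one such post. Wait until a post is parked there or you are informed, and return to your base.
\item Otherwise go home and execute $READ(N)$, treating nodes with parked posts as marked. Return to your base and make a tour. If you are still uninformed, accept the marked view that you read.
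\end{enumerate}
Every agent ends the survey by making one more tour.

\head{Finish.} Combine the two marked views into your enhanced view. Compute the set of enhanced views of homes, and go to a home with the smallest one. Wait until the number of agents that have finished at this node equals the size of that set, and declare gathering. The agent whose home is this node is the leader.

\medskip
\noindent{\bf Proof of Theorem \ref{gather}.}
We first fix $\Lambda$. Every position in a tour is reached from the base by a prefix of $X$ or of some $\beta_iX$. So, outside step 2, an agent always knows a walk of length $O(E+|X|+N)$ from its home to its position. In the first survey, the post sought in step 2 was uninformed when it was met, so it had never executed step 2 itself. The detour thus has length $O(E+|X|+N)$. In the second survey, the post may have been on a detour of the first survey, which changes only the constant. Between two tours an agent makes at most one excursion. Hence all routes are regular for some $\Lambda=O(E+|X|+N)=\tO(\delta N^4)$, which the agents can compute, and Lemma~\ref{tour} applies.

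In the setup, each agent meets all agents with other labels. So the red agents are exactly those with the smallest view in the team. By condition {\bf G}, both colors occur. Agents of different colors have different labels, and therefore meet in every tour of either of them.

Consider a surveyor that accepts its own reading. In the tour before the reading it met every post, and found each of them parked. In the tour after the reading it met every post again, and none was informed. A parked post stays at home until it is informed. So all posts were at home throughout the reading, which is correct by Lemma~\ref{read}. All other accepted views are derived from such readings, and are correct as well.

Next we show that a survey started by all agents is completed by all of them. A post causes at most one detour of a given surveyor, since afterwards either the surveyor is informed, or the post is parked or informed. So each agent makes $O(\kappa)$ tours. If nobody were ever informed, all posts would park forever, all waiting in step 2 would end, and a surveyor would accept its reading. Hence some surveyor does accept its reading. Its closing tour informs all posts. The closing tour of any post then informs all surveyors, including those that are waiting. Applying this to the two surveys in turn, every agent learns its enhanced view.

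An agent can now find a marked graph of size at most $N$ that realizes this view. Corresponding walks in this graph and in the network end at nodes with equal marked views. So the agent computes the true set of enhanced views of homes, and a walk of length less than $N$ to a home with the smallest one. By condition {\bf G}, this home is unique and the set has exactly $\kappa$ elements. All agents therefore stop at the same node, declare gathering when the last one arrives, and agree on the leader. The cost follows from (\ref{length}), with $\ell=O(\log N)$ and $\Lambda=\tO(\delta N^4)$. \qed

\end{document}
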